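# Superpolynomially Many Elastic Collisions for Particles on a Line With Nearly Equal Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ point particles that move on a line and collide elastically. If the masses are equal, there are at most $\binom N2$ collisions. For masses arbitrarily close to equal, the largest count known has been the cubic one of Knauf and Stepan. We prove that no polynomial bound holds: for every $K>1$, particles with mass ratio less than $K$ can collide $N^{(1/2-o(1))\log_2N}$ times, where the $o(1)$ term does not depend on $K$. This happens on an open set of masses and initial states. The proof represents the particles as the ordered values of a family of crossing strands and alternates two operations on a system with a wall. The first splits every wall hit into two hits of exactly equal speed. The second inserts a layer of particles that the first hit of each pair launches and the second stops. The resulting collision counts are given by an explicit recursion.

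## I. Introduction

A system of point particles on a line is the simplest hard ball system. The particles keep their order, move freely between collisions, and conserve momentum and energy in each collision. A basic problem is to determine how many collisions such a system can have.

Sinai [1] and Gal'perin [2] showed that this number is bounded in terms of the masses alone; see also [3]. When the ratio of the largest mass to the smallest is bounded, the estimate of [2] has the form $\exp(O(N\log N))$. Uniform bounds for balls in any dimension were obtained in [4].

In dimension at least two, the known lower bounds have grown considerably. Burdzy and Duarte [5] found cubically many collisions for identical balls. Burago and Ivanov [6] found exponentially many in three dimensions, and Qiu [7] has done so in the plane. These constructions rely on the choice of contact directions. On a line there is no such freedom, and identical particles collide at most $\binom N2$ times.

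It is natural to ask how much of this bound survives a small change of the masses. Chen [8] showed that it remains valid when the masses satisfy suitable inequalities. In the work closest to ours, Knauf and Stepan [9] showed that it fails in general: there are masses arbitrarily close to equal for which $\binom{N+1}{3}$ collisions occur. To our knowledge, this is the best lower bound for nearly equal masses, and it has remained open whether the number of collisions is polynomially bounded in this regime.

In this paper we answer that question in the negative. Let $\mathcal C(N,K)$ be the largest number of collisions of $N$ particles with mass ratio at most $K$. We show that
$$
\log_2\mathcal C(N,K)\ \ge\ \tfrac12\bigl(\log_2N-\log_2\log_2N-1\bigr)^2
\qquad\text{for all }K>1,\ N\ge16. \tag{1}
$$
The right side does not involve $K$. Hence no condition of the form $K\le1+\varepsilon_N$ with $\varepsilon_N>0$ gives a polynomial bound, however fast $\varepsilon_N$ decreases.

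Like [5], [6], [9], we perturb an exactly solvable motion. The difficulty lies in iterating the perturbation. A fast disturbance passing through nearly equal masses leaves slow disturbances behind. One would like each slow disturbance to excite a further group of particles in the same way. On a line, however, the fast disturbance also passes through that group, and its effect there is far larger. We cancel this effect by replacing every particle with two particles of the same mass, an operation modeled on the cabling of braids. All disturbances then arrive in exactly equal pairs, whatever their sizes. Each round of the construction roughly doubles the number of particles, while it multiplies the number of disturbances by the size of a whole group.

Section II describes the model. Section III presents the two operations, and Section IV combines them. Section V chooses the parameters and proves (1). Section VI lists numerical values, and Section VII concludes. The remaining proofs are in the appendices. They use no outside results.

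*Notation:* Particles are numbered from left to right. Particle $i$ has mass $m_i>0$ and position $x_i$. The *mass ratio* is $\max_i m_i/\min_i m_i$. A *state* consists of all positions and velocities. We use $N$ for the number of particles on the line and $n$ for the number on the half-line.

## II. Models and Preliminaries

*Collision rule:* Put
$$
e_i=\frac{m_i-m_{i+1}}{m_i+m_{i+1}}\in(-1,1).
$$
Suppose that particles $i$ and $i+1$ meet with velocities $a>b$, and let $u=a-b$. Their outgoing velocities are, respectively,
$$
a'=b+e_iu,\qquad b'=a+e_iu. \tag{2}
$$
We call this a *pair collision*. We also use systems on the half-line $[0,\infty)$, where particle 1 reverses its velocity on reaching $0$. We call this a *wall hit*. Both kinds of events are called collisions.

*Regular trajectories:* The *gaps* are $g_i=x_{i+1}-x_i$, together with $g_0=x_1$ on the half-line. A *trajectory* on a compact time interval is a continuous, piecewise linear motion with nonnegative gaps, whose velocities change only at collisions and according to the rules above. It is *regular* if

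1. each gap vanishes only finitely often, and not at the ends of the interval;
2. two gaps with consecutive indices never vanish at the same time.

Thus a regular trajectory has no multiple collisions, although disjoint collisions may be simultaneous. It is *simple* if all its collisions occur at different times. We define $\mathcal C(N,K)$ as the supremum of the number of collisions over regular trajectories on the line.

*Strands:* It is often convenient to let colliding particles pass through each other. The resulting paths are called *strands*, and $x_i(t)$ is the $i$-th smallest strand position at time $t$. By (2), when two strands cross at ranks $i$ and $i+1$, both change their velocity by $e_iu$. For equal masses the strands are straight, apart from reflections at the wall. This description of the equal-mass gas is classical [10].

**Lemma 1.** *Consider a regular trajectory on $[0,T]$, on the line or the half-line.*

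*i) All sufficiently close masses and initial states give a regular trajectory on $[0,T]$ in which each gap vanishes the same number of times. The collision times, the final state, and the positions (uniformly in time) depend continuously on the masses and the initial state.*

*ii) With the masses fixed, there are arbitrarily close initial states whose trajectories are simple.*

*Proof:* See Appendix A. ∎

The next motion will be our building block.

**Lemma 2.** *Let $W$ particles of equal mass start on the half-line at distinct points $y_1,\dots,y_W\in(0,d)$, all with velocity $-c<0$. On $[0,d/c]$ the trajectory is regular, with $W$ wall hits and $\binom W2$ pair collisions. At the end all velocities equal $c$, and the positions are the numbers $d-y_q$.*

*Proof:* The strands are $|y_q-ct|$. Strand $q$ hits the wall when $ct=y_q$. Strands $p\ne q$ meet exactly once, when $ct=(y_p+y_q)/2$, at the positive position $|y_p-y_q|/2$. All these times are interior. No three strands meet, because two of them would then have the same value of $y_q$. ∎

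**Remark 1.** Hard rods of arbitrary lengths reduce to point particles when the lengths are subtracted from the coordinates. All results below therefore hold for rods as well.

## III. A Construction That Multiplies Wall Hits

Suppose that a layer of $W$ particles rests very close to the wall, with masses that decrease slightly toward it, so that $e_i=-\delta$ throughout the layer. A strand arriving with speed $s$ crosses each strand of the layer twice, once on the way in and once on the way out. By (2), it changes the velocity of each by approximately $-2\delta s$. The layer then moves as in Lemma 2, hits the wall $W$ times, and recedes with velocity approximately $2\delta s$. A second arrival *with the same speed* stops it, to first order in $\delta$, and the layer can be used again. This leads to the following definition.

**Definition 1.** Let $\ell>0$. A regular half-line trajectory is *$\ell$-paired, with $H$ pairs*, if the following conditions hold.

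- Its wall hits occur at times $\tau_1<\tau_1'<\dots<\tau_H<\tau_H'$, and no pair collision occurs at these times.
- The hits at $\tau_k$ and $\tau_k'$ have the same speed $s_k$.
- The lengths $\lambda_k=s_k(\tau_k'-\tau_k)$ satisfy
$$
\sum_{k=1}^H|\lambda_k-\ell|<\frac{\ell}{4}. \tag{3}
$$

No relation is required between the speeds of different pairs. In our application they have very different orders of magnitude.

### A. First operation: Doubling the particles

**Proposition 1.** *Consider a simple half-line trajectory with masses $m_1,\dots,m_n$, with $P$ pair collisions and $H\ge1$ wall hits. Suppose that $|e_i|\le\eta$ for all $i$, where $\eta\ge0$ and*
$$
H\bigl((1+2\eta)^P-1\bigr)<\tfrac14. \tag{4}
$$
*Then, for all sufficiently small $\ell>0$, the system with masses*
$$
m_1,\ m_1,\ m_2,\ m_2,\ \dots,\ m_n,\ m_n
$$
*has an $\ell$-paired trajectory with $H$ pairs and exactly $4P+H$ pair collisions.*

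The proof is in Appendix B. We replace each particle by two nearby particles with a common velocity. When two such doubles meet, four collisions occur. Afterwards each double again has a common velocity, and its midpoint continues exactly along the original trajectory. Only the widths change, and (4) keeps them close to $\ell$.

### B. Second operation: Inserting a layer

**Proposition 2.** *Consider an $\ell$-paired trajectory with masses $m_1,\dots,m_n$, with $H$ pairs and $P$ pair collisions. Let $W\ge1$, and put $\theta=(1-\delta)/(1+\delta)$. For all sufficiently small $\delta>0$, the half-line system with masses*
$$
\theta^Wm_1,\ \theta^{W-1}m_1,\ \dots,\ \theta m_1,\ m_1,\ \dots,\ m_n
$$
*has a regular trajectory with exactly $(W+2)H$ wall hits and exactly*
$$
P+H\left(4W+\binom W2\right)
$$
*pair collisions.*

The proof is in Appendix C. The layer is placed at distance of order $\delta$ from the wall. As $\delta\to0$, the old particles approach their original trajectory. The layer, magnified by $1/\delta$, approaches a motion that follows Lemma 2 during each pair and is at rest between pairs. Condition (3) keeps its positions in the required range.

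**Remark 2.** The error left in the layer by a fast pair must be small compared with the effect of the slowest pair. The two speeds within a pair are exactly equal in the old trajectory, so this error is $o(\delta)$, while the effect of each pair is of order $\delta$. Since $\delta$ is chosen last, the ratio between the fastest and slowest speeds causes no difficulty.

## IV. Collision Counts of the Iterated Construction

Let $W_0,\dots,W_L$ be positive integers. Start from
$$
n_0=H_0=W_0,\qquad C_0=W_0^2,
$$
and for $1\le j\le L$ define
$$
\begin{aligned}
n_j&=2n_{j-1}+W_j,\\
H_j&=(W_j+2)H_{j-1},\\
C_j&=4C_{j-1}+W_j(W_j+8)H_{j-1}.
\end{aligned}\tag{5}
$$

**Theorem 1.** *For every $K>1$ and every $N\ge2n_L$, there are $T>0$ and a nonempty open set of masses and initial states of $N$ particles on the line with the following properties. The mass ratio is less than $K$, and the trajectory on $[0,T]$ is simple and has exactly $C_L$ collisions.*

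The proof is in Appendix D and has two steps. First, we alternate Propositions 1 and 2 to obtain $n_j$ particles with $H_j$ wall hits. The counts at each stage do not depend on how close to equal the masses are, so (4) can always be arranged. Second, we remove the wall by adjoining the mirror image of the system.

## V. Selection of the Layer Sizes

From (5) we obtain, for $L\ge1$,
$$
2n_L=\sum_{j=0}^L2^{L-j+1}W_j,\qquad
C_L\ \ge\ W_L^2H_{L-1}\ \ge\ W_L\prod_{j=0}^LW_j. \tag{6}
$$
It is natural to make the terms of the sum equal. For a positive integer $w$, the choice $W_j=2^jw$ gives
$$
2n_L=(L+1)2^{L+1}w,\qquad C_L\ge2^{L(L+3)/2}\,w^{L+2}. \tag{7}
$$

### A. A fixed number of layers

Fix $L\ge1$ and take $w=\lfloor N/((L+1)2^{L+1})\rfloor$. For large $N$, Theorem 1 and (7) give at least $c_LN^{L+2}$ collisions, where $c_L>0$ depends only on $L$. One inserted layer reproduces the cubic order of [9], and each further layer raises the exponent by one.

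### B. A growing number of layers

**Theorem 2.** *For every $K>1$ and every $N\ge16$,*
$$
\mathcal C(N,K)\ \ge\ 2^{\frac12(\log_2N-\log_2\log_2N-1)^2}=N^{(1/2-o(1))\log_2N}.
$$
*At least this many collisions occur on a nonempty open set of masses and initial states with mass ratio less than $K$.*

*Proof:* Let $r=\lfloor\log_2(N/\log_2N)\rfloor$. Then $r\ge2$ and $r2^r\le N$. Take $L=r-1$ and $w=1$ in (7). We get $2n_L=r2^r\le N$ and
$$
\log_2C_L\ \ge\ \frac{(r-1)(r+2)}2\ \ge\ \frac{r^2}2 .
$$
Since $r>\log_2N-\log_2\log_2N-1>0$, the result follows from Theorem 1. ∎

**Remark 3.** The constant $1/2$ is the best that (5) can give. Indeed, $2n_L\le N$ implies $L+1\le\log_2N$ and $W_j+2\le3N2^{-(L-j+1)}$. Hence $\log_2H_L\le\frac12(\log_2N)^2+O(\log N)$. By (5), $C_L/H_L$ is bounded by a fixed polynomial in $N$.

## VI. Numerical Values

Table I evaluates (5) for $W_j=2^j$ and compares it with the count of [9]. The entries are exact values of the recursion. Each is attained by masses arbitrarily close to equal. We have not optimized the layer sizes for small $N$.

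**Table I. Collision counts for $W_j=2^j$**

| $L$ | $N=2n_L$ | $\binom{N+1}{3}$ | $C_L$ |
|---|---|---|---|
| 4 | 160 | 682,640 | 109,056 |
| 5 | 384 | 9,437,120 | 5,965,824 |
| 6 | 896 | 119,887,040 | 700,686,336 |
| 7 | 2,048 | 1,431,655,424 | 171,557,289,984 |
| 8 | 4,608 | 16,307,453,184 | 85,857,640,513,536 |

## VII. Conclusions

We have shown that an arbitrarily small perturbation of equal masses can raise the number of collisions on a line from at most $\binom N2$ to $N^{(1/2-o(1))\log_2N}$. In particular, nearly equal masses admit no polynomial collision bound.

We do not prove a matching upper bound. It remains open whether $\lim_{K\downarrow1}\mathcal C(N,K)$ is $N^{O(\log N)}$, and whether $\mathcal C(N,K)$ grows exponentially for every fixed $K>1$.

## Appendix A: Proof of Lemma 1

i) Around each distinct collision time choose a short closed time window. Take the windows disjoint and inside $(0,T)$, and so short that every gap not vanishing at the center of a window is positive throughout it.

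By regularity, the collisions in one window involve disjoint sets of particles. Each vanishing gap has strictly negative slope before its zero, since it is piecewise linear and its zeros are isolated. By the collision rules it has strictly positive slope afterwards.

Now perturb slightly the masses and the state at the start of the window. Each of these gaps still has exactly one zero in the window. Its time and the outgoing velocities depend continuously on the data, and the other gaps remain positive. Between windows the motion is free and all gaps are bounded away from zero. Composing the finitely many resulting maps proves i).

ii) Suppose that a window contains simultaneous collisions. At the start of the window, slightly move one particle involved in one of them. This changes the time of that collision and leaves the other collision times in the window unchanged.

By i), applied to the time-reversed trajectory, this change comes from a small change of the state at time $0$. If it is small enough, collisions that occurred at different times still do. The number of pairs of simultaneous collisions has therefore decreased. Finitely many repetitions give a simple trajectory. ∎

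## Appendix B: Proof of Proposition 1

A *double* of width $w>0$ consists of two adjacent particles of equal mass and equal velocity, at distance $w$. Initially we replace each particle by a double of width $\ell$, centered at that particle and moving with its velocity. We first study each type of encounter in isolation.

**Step 1:** (Two doubles) Suppose that two original particles collide at time $t_0$ and position $x$, with velocities $a>b$. Write $u=a-b$, let $e$ be their coefficient in (2), and let $a',b'$ be their outgoing velocities. Their incoming lines are
$$
A(t)=x+a(t-t_0),\qquad B(t)=x+b(t-t_0).
$$
Replace them by doubles of widths $w_-$ and $w_+$. Call the four particles $Q_1,\dots,Q_4$. They arrive along $A\mp w_-/2$ and $B\mp w_+/2$. Put $S=w_-+w_+$ and
$$
\begin{aligned}
\widetilde w_-&=(1-e)S-w_-=w_+-eS,\\
\widetilde w_+&=(1+e)S-w_+=w_-+eS.
\end{aligned}\tag{8}
$$
Assume that both numbers in (8) are positive. Define
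$$
t_1=t_0-\frac S{2u},\qquad t_2=t_0+\frac S{2u},\qquad
t_-=t_1+\frac{w_-}{(1-e)u},\qquad t_+=t_1+\frac{w_+}{(1+e)u}.
$$
The positivity assumption says exactly that $t_-,t_+\in(t_1,t_2)$. We claim that the collisions are the following.

- At $t_1$, particles $Q_2,Q_3$ collide, and their velocities change from $a,b$ to $a',b'$.
- The gap between $Q_1$ and $Q_2$ then closes at rate $a-a'=(1-e)u$. At $t_-$ they exchange velocities, so that $Q_1$ has velocity $a'$ and $Q_2$ has velocity $a$.
- The gap between $Q_3$ and $Q_4$ closes at rate $b'-b=(1+e)u$. At $t_+$ they exchange velocities, so that $Q_3$ has velocity $b$ and $Q_4$ has velocity $b'$.
- At $t_2$, particles $Q_2,Q_3$ collide again, and their velocities change from $a,b$ to $a',b'$.

To verify the claim, we only need to check the middle gap. For the motion just described, it is given on $[t_1,t_2]$ by
$$
u(t-t_1)-(1-e)u\max\{t-t_-,0\}-(1+e)u\max\{t-t_+,0\}.
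$$
This function is concave, vanishes at $t_1$, and has positive slope there. Its value at $t_2$ is $S-\widetilde w_--\widetilde w_+=0$. It is therefore positive on $(t_1,t_2)$. This proves the claim and shows that the encounter is regular.

After $t_2$ we again have two doubles, with velocities $a'$ and $b'$. Their widths are
$$
(1-e)u(t_2-t_-)=\widetilde w_-,\qquad (1+e)u(t_2-t_+)=\widetilde w_+ .
$$
The two middle collisions take place at positions $p_1=A(t_1)+w_-/2$ and $p_2=A(t_2)-w_-/2$. In each outgoing double, one particle moves on a line through $(t_1,p_1)$ and the other on a parallel line through $(t_2,p_2)$. The midpoint of these two points is $(t_0,x)$. Hence the centers of the doubles move exactly along the outgoing lines of the original particles.

**Step 2:** (A double at the wall) Suppose that the original particle hits the wall at time $t_0$ with speed $s$, and that its double has width $w$. The inner particle hits the wall at $t_0-w/(2s)$. At $t_0$ it meets the outer particle at position $w/2$, and they exchange velocities. It hits the wall again at $t_0+w/(2s)$. Afterwards the positions are $s(t-t_0)\mp w/2$.

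Thus the double leaves with the same width, centered on the original outgoing line. There is one pair collision. The two wall hits both have speed $s$, and $s$ times the interval between them equals $w$.

**Step 3:** (Control of the widths) Define widths formally by starting from $\ell$ and applying (8) at each pair collision of the original trajectory, in order. These widths are fixed multiples of $\ell$. Let $D_k$ be the maximum of $|w/\ell-1|$ over the widths after $k$ pair collisions. Then $D_0=0$, and (8) gives
$$
D_{k+1}\le D_k+2\eta(1+D_k).
$$
By (4), for all $k\le P$,
$$
D_k\le(1+2\eta)^P-1<\frac1{4H}. \tag{9}
$$
In particular all widths are positive, as Step 1 requires.

**Step 4:** (Assembly) The original trajectory is simple. Choose disjoint windows, each containing exactly one collision in its interior. There is $\gamma>0$ such that all original gaps are at least $\gamma$ outside the windows, and all gaps except the colliding one are at least $\gamma$ inside each window.

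The encounters of Steps 1 and 2 last for a time $O(\ell)$, and every new particle stays within $O(\ell)$ of the particle that it replaces. The constants depend only on the original trajectory. For small $\ell$, each encounter therefore lies inside its window, and no other collision occurs. Since the centers are restored exactly after each encounter, these pieces form a regular trajectory.

It has $4P+H$ pair collisions. By Step 2, its wall hits form $H$ consecutive pairs of equal speed, and none is simultaneous with a pair collision. Each $\lambda_k$ is one of the widths of Step 3, so (9) implies (3). ∎

## Appendix C: Proof of Proposition 2

Let the given trajectory be defined on $[0,T]$. We call its particles the *old particles*, and the $W$ new ones the *layer*. In the enlarged system the first old particle has index $W+1$, and
$$
e_1=\dots=e_W=\frac{\theta-1}{\theta+1}=-\delta .
$$
All estimates below refer to $\delta\to0$, with $W$ and the given trajectory fixed.

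**Step 1:** (The limiting motion of the layer) Choose distinct numbers $y_1^0,\dots,y_W^0\in(\ell/2,3\ell/2)$ and define
$$
y_q^k=2\lambda_k-y_q^{k-1},\qquad 1\le k\le H.
$$
Since $y_q^k-\ell=2(\lambda_k-\ell)-(y_q^{k-1}-\ell)$, condition (3) gives
$$
|y_q^k-\ell|\le|y_q^0-\ell|+2\sum_{i=1}^H|\lambda_i-\ell|<\ell .
$$
All $y_q^k$ are thus positive, and consequently $0<y_q^{k-1}<2\lambda_k$.

Define $W$ continuous strands as follows. On $[\tau_k,\tau_k']$, strand $q$ is
$$
\bigl|\,y_q^{k-1}-2s_k(t-\tau_k)\,\bigr|,
$$
which runs from $y_q^{k-1}$ to $y_q^k$. Outside these intervals it is constant. Let $z_1(t)\le\dots\le z_W(t)$ be the ordered strand positions.

By Lemma 2, with $c=2s_k$ and $d=2\lambda_k$, the motion $z$ is a regular equal-mass trajectory on each $[\tau_k,\tau_k']$, with $W$ wall hits and $\binom W2$ pair collisions. At each $\tau\in\{\tau_k,\tau_k'\}$ the positions $z_q(\tau)$ are positive and distinct, and
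$$
\dot z_q(\tau+)=\dot z_q(\tau-)-2s_k,\qquad 1\le q\le W. \tag{10}
$$
Indeed, the velocities change from $0$ to $-2s_k$ at $\tau_k$, and from $2s_k$ to $0$ at $\tau_k'$.

Choose $\rho>0$ so small that the $2H$ windows $[\tau-\rho,\tau+\rho]$ around these times are disjoint, lie in $(0,T)$, and contain no other collision of the old trajectory. We also require the entries of $z$ to be positive and distinct throughout each window.

Start the old particles from their original initial state, and start the layer at rest at the positions $\delta z_q(0)$. The window endpoints divide $[0,T]$ into finitely many intervals. We prove the following statement at each successive endpoint:

> (∗) For small $\delta$ the trajectory is regular up to this time. The state of the old particles tends to its original value, and the state of the layer, divided by $\delta$, tends to the state of $z$.

It holds trivially at time $0$.

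**Step 2:** (An interval outside the windows) On such an interval the old trajectory is regular and stays a positive distance from the wall. The motion $z$ is also regular.

Multiplying all positions and velocities by a positive constant maps trajectories to trajectories, and the masses of the layer tend to a common value. We may therefore apply Lemma 1 i) separately to the old particles and to the layer magnified by $1/\delta$. For small $\delta$, each subsystem has the same collision counts as its limit, and its final state converges.

The layer stays within $O(\delta)$ of the wall, so the two subsystems do not meet. Thus (∗) passes to the end of the interval.

**Step 3:** (A window) Let $\tau$ be the center of the window and $s$ the speed of the original hit. By (∗), particle $W+1$ starts at $s\rho+o(1)$ with velocity $-s+o(1)$. It reaches particle $W$ at time $\tau+o(1)$. By the choice of $\rho$, no other collision occurs in the window before then. At that moment the strands of the layer have positions and velocities
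$$
\delta\bigl(z_q(\tau)+o(1)\bigr),\qquad \delta\bigl(\dot z_q(\tau-)+o(1)\bigr).
$$
We call these strands *slow*, and the incoming one *fast*.

Suppose that the fast strand, with speed $s+o(1)$, crosses a slow strand with velocity $O(\delta)$. The relative speed is $s+o(1)$, and the crossing occurs at ranks $i,i+1$ with $i\le W$. By (2), both strands change their velocity by
$$
-\delta\bigl(s+o(1)\bigr), \tag{11}
$$
whichever way the fast strand is moving. So, through any bounded number of such crossings, the fast speed remains $s+o(1)$ and the slow velocities remain $O(\delta)$.

The fast strand covers the distance to the next slow strand, or to the wall, in time $O(\delta)$. During that time the slow strands move by $O(\delta^2)$. Their distances from each other and from the wall are bounded below by a positive multiple of $\delta$. Hence they neither meet each other nor reach the wall during the passage.

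It follows that the fast strand crosses slow strands $W,W-1,\dots,1$, hits the wall, and crosses slow strands $1,2,\dots,W$, in this order. This takes time $O(\delta)$ and produces one wall hit and $2W$ pair collisions.

Afterwards the fast strand again has rank $W+1$, with position $O(\delta)$ and velocity $s+o(1)$. Slow strand $q$ again has rank $q$, with position $\delta(z_q(\tau)+o(1))$. It has received the change (11) twice, so by (10) its velocity is
$$
\delta\bigl(\dot z_q(\tau-)-2s+o(1)\bigr)=\delta\bigl(\dot z_q(\tau+)+o(1)\bigr).
$$

For the rest of the window, particle $W+1$ moves away from the layer, and the magnified layer is uniformly close to $z$. Throughout the window the old particles are uniformly close to their original trajectory. By the choice of $\rho$, no further collision occurs, and (∗) holds at $\tau+\rho$.

**Step 4:** (Counting) There are finitely many intervals, so all these conclusions hold together for small $\delta$. The $P$ old pair collisions persist. For each of the $H$ pairs, the two windows contribute $2$ wall hits and $4W$ pair collisions. The interval between them contributes $W$ wall hits and $\binom W2$ pair collisions within the layer. This gives the stated totals. ∎

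## Appendix D: Proof of Theorem 1

**Step 1:** (Induction on the half-line) Put $P_0=\binom{W_0}{2}$ and
$$
P_j=4P_{j-1}+H_{j-1}\left(1+4W_j+\binom{W_j}{2}\right). \tag{12}
$$

*Claim:* For each $0\le j\le L$ and every $K>1$, there is a simple half-line trajectory with $n_j$ particles, mass ratio less than $K$, exactly $H_j$ wall hits, and exactly $P_j$ pair collisions.

For $j=0$, this follows from Lemma 2 and Lemma 1 ii).

Assume the claim for $j-1$, and let $K>1$. The numbers $H_{j-1}$ and $P_{j-1}$ depend only on $W_0,\dots,W_{j-1}$. We can therefore choose $K'\in(1,K)$ so close to $1$ that $\eta=(K'-1)/(K'+1)$ satisfies (4) with $H=H_{j-1}$ and $P=P_{j-1}$. Take the trajectory that the claim provides for $j-1$ and $K'$. Its masses satisfy $|e_i|\le\eta$.

Proposition 1 gives a paired trajectory with $2n_{j-1}$ particles, the same mass ratio, $H_{j-1}$ pairs, and $4P_{j-1}+H_{j-1}$ pair collisions. Fix this trajectory and apply Proposition 2 with $W=W_j$, taking $\delta$ small enough that also $K'\theta^{-W_j}<K$.

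The result has $n_j$ particles and mass ratio less than $K$. By (5) and (12), it has $H_j$ wall hits and $P_j$ pair collisions. Lemma 1 makes it simple without changing these numbers. This proves the claim.

**Step 2:** (Removing the wall) Take the trajectory for $j=L$, defined on $[0,T]$, and write $n=n_L$. Consider on the line the positions and masses
$$
(-x_n,\dots,-x_1,x_1,\dots,x_n),\qquad (m_n,\dots,m_1,m_1,\dots,m_n).
$$
At each former wall hit, the two central particles have equal masses and opposite velocities. Reversing both velocities is then the elastic collision rule. We thus have a regular trajectory with $2P_L+H_L$ collisions.

We have $2P_0+H_0=W_0^2$. Moreover, (5) and (12) give
$$
\begin{aligned}
2P_j+H_j&=8P_{j-1}+(W_j^2+8W_j+4)H_{j-1}\\
&=4(2P_{j-1}+H_{j-1})+W_j(W_j+8)H_{j-1}.
\end{aligned}
$$
Hence $2P_L+H_L=C_L$.

If $N>2n_L$, add $N-2n_L$ particles of mass $m_n$, at rest at distinct points so far to the right that they are not reached during $[0,T]$. By Lemma 1 ii), a small change of the initial state makes the trajectory simple. By Lemma 1 i), simplicity and the number of collisions persist on a neighborhood in the space of masses and initial states. The strict bound on the mass ratio persists as well. ∎
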